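\documentclass[3p,preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newproof{proof}{Proof}

\newcommand{\DCM}{\mathsf{DCM}}
\newcommand{\NCM}{\mathsf{NCM}}
\newcommand{\DPDA}{\mathsf{DPDA}}
\newcommand{\NPCM}{\mathsf{NPCM}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Build}{\mathrm{Build}}
\DeclareMathOperator{\pref}{pref}
\DeclareMathOperator{\suff}{suff}
\DeclareMathOperator{\infx}{inf}

\begin{document}
\begin{frontmatter}

\title{Deterministic Context-Freeness is Decidable for Deterministic Reversal-Bounded Counter Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deterministic reversal-bounded multicounter machines and deterministic pushdown automata accept incomparable families of languages. It is shown that one can decide whether the language of a given one-way machine of the first kind is deterministic context-free, and construct a deterministic pushdown automaton for it when it is. Furthermore, such a language is deterministic context-free exactly when all of its intersections with bounded regular languages are. In particular, it is decidable whether a bounded semilinear language, or a bounded context-free language, is deterministic context-free. This answers the deterministic analogue of a question of Ginsburg and Spanier from 1966, whose original form was recently shown to be at least as hard as Hilbert's tenth problem over the rationals. The procedure also applies to the prefixes and right quotients of these counter languages, and to their suffixes and infixes when there is one counter making one reversal. With three reversals, the question for suffixes is undecidable.
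\end{abstract}

\begin{keyword}
Counter Machines \sep Reversal-Bounds \sep Deterministic Pushdown Automata \sep Bounded Languages \sep Deletion Operations \sep Decidability
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper asks when the counters of a deterministic machine can be replaced by a pushdown. The machines considered are the one-way deterministic reversal-bounded multicounter machines ($\DCM$) of Ibarra \cite{Ibarra}. They accept languages that are not context-free, as well as context-free languages that no deterministic pushdown automaton ($\DPDA$) accepts. Eremondi, Ibarra, and McQuillan \cite{EIM} compared these families under deletion operations. They proved, for instance, that right quotients of $\DCM$ languages by context-free languages stay in $\DCM$. They also proved that the suffixes of a language accepted with one counter and one reversal form a $\DCM$ language, although more counters may be needed. A deletion can thus start in both families and end in only one, and one would like to recognise when this happens.

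Questions of this type are old. Ginsburg and Spanier \cite{GS} characterised the semilinear sets $S$ for which $\{a_1^{n_1}\cdots a_m^{n_m}\mid n\in S\}$ is context-free, and asked whether this property is decidable; see also \cite{Ginsburg,ISopen}. All of these languages are in $\DCM$ \cite{ISbounded}. Leroux, Penelle, and Sutre gave an algorithm for sets defined by one system of linear inequalities \cite{LPSflat}. Recently, Cadilhac \cite{Cadilhac} reduced Hilbert's tenth problem over $\mathbb{Q}$ to the general question. By the negative solution of that problem in the preprints \cite{OpenAI,BB}, context-freeness is therefore undecidable already for bounded $\DCM$ languages. It is also undecidable whether a context-free language is deterministic \cite{GG}.

On the positive side, regularity is decidable for $\DPDA$ \cite{Stearns,Valiant} and for unambiguous constrained automata \cite{CFM}. The closest result to ours is the decidability of context-freeness for trace languages of vector addition systems, due to Schwer \cite{Schwer}. Leroux, Penelle, and Sutre \cite{LPS} reproved it, and showed that there it suffices to look at intersections with bounded regular languages. Those systems have neither zero tests nor an acceptance condition.

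We prove the following.

\begin{theorem}\label{main}
Given a $\DCM$ machine accepting $L$, it is decidable whether $L\in\DPDA$. If so, a deterministic pushdown automaton for $L$ can be constructed. If not, a bounded regular language $R$ with $L\cap R\notin\DPDA$ can be constructed.
\end{theorem}

We know of no earlier decision procedure for this problem, even for bounded languages.

The proof studies inputs $u_1z_1^{n_1}\cdots u_mz_m^{n_m}$. When $n_1\gg\cdots\gg n_m$, a later power cannot exhaust a counter loaded by an earlier one, and the counter machine is easy to analyse. If a pushdown automaton for the language keeps these powers stacked, then the language it has left to accept satisfies a linear recurrence in each exponent. Hence equivalences found for $n_1\gg\cdots\gg n_m$ must hold for all large exponents. A finite number of such equivalences is enough to build a pushdown automaton, and each of them can be checked.

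Section~\ref{sec:prelim} fixes notation and a normal form. Section~\ref{sec:patterns} analyses the counter machine on the inputs above. Section~\ref{sec:convert} gives a terminating procedure that either produces a deterministic pushdown automaton or fails, and Section~\ref{sec:fail} shows that failure rules out any such automaton. Consequences for bounded languages and deletion operations are drawn in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

We write $\N$ for the non-negative integers, $e_i$ for the $i$th unit vector, and $\lambda$ for the empty word. The prefixes, suffixes, and infixes of the words of $L$ form the languages $\pref(L)$, $\suff(L)$, and $\infx(L)$. Left and right quotients are written $L_1^{-1}L$ and $LL_2^{-1}$. A language is \emph{bounded} if it is contained in $w_1^*\cdots w_r^*$ for some words $w_i$. Finite unions and products of bounded languages are bounded.

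A one-way $k$-counter machine has a finite control, an input with a right end-marker, and $k$ counters with values in $\N$. A move depends on the state, the scanned symbol, and which counters are zero. It changes each counter by at most one, and either keeps the head in place or advances it. The machine accepts by reaching a final state on the end-marker. It is \emph{$l$-reversal-bounded} if, in accepting computations, no counter switches between increasing and decreasing more than $l$ times. The deterministic machines of this kind, and their languages, are denoted by $\DCM(k,l)$, with union $\DCM$. The nondeterministic family is $\NCM$, and adding a pushdown to it gives $\NPCM$. The family of deterministic context-free languages is $\DPDA$. It is closed under complement, inverse homomorphism, and intersection with regular languages \cite{GG}.

We use the following known results.

\begin{theorem}[\cite{Ibarra,ISbounded}]\label{known}
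The Parikh image of an $\NPCM$ language is effectively semilinear. Every bounded $\NPCM$ language is effectively a $\DCM$ language.
\end{theorem}

The semilinear sets are effectively the sets definable in Presburger arithmetic \cite{GS}, whose sentences are decidable. By quantifier elimination, each definable set is a Boolean combination of linear inequalities and congruences. Each definable function is affine on each of finitely many definable pieces. Below, ``definable'' always means effectively Presburger-definable.

Until Section~\ref{sec:apps}, fix a $\DCM$ machine $M$ accepting $L\subseteq\Sigma^*$. Write $x\equiv y$ if $x^{-1}L=y^{-1}L$. This equivalence is preserved by appending the same word to both sides. We first describe $M$ with one step per input letter.

\begin{lemma}\label{normal}
One can compute a deterministic automaton for $L$ that makes one step per letter. Its configurations are pairs $(q,c)$, with $q$ in a finite set $Q$ and $c\in\N^k$, and the following hold.
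\begin{enumerate}
\item The set of accepting configurations is definable. For fixed words $u_i,z_i$, so is the configuration reached from $(q,c)$ on $u_1z_1^{n_1}\cdots u_mz_m^{n_m}$, as a function of $q,c,n_1,\ldots,n_m$.
\item The set $Q$ is partitioned into \emph{stages} $1,\ldots,s$. Each stage has a set of \emph{falling} counters, which are positive in all of its configurations.
\item For each $q\in Q$ and $\sigma\in\Sigma$ there is at most one \emph{edge} $(q,\sigma,\eta,q')$. Here $q'$ is in the stage of $q$, and $\eta\in\mathbb{Z}^k$ is non-positive on the falling counters and non-negative on the others. If this edge exists and $c+\eta$ is positive on the falling counters, then $\sigma$ leads from $(q,c)$ to $(q',c+\eta)$. Every other step, called a \emph{jump}, leads to a higher stage.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding counters, assume that $M$ never increases a counter after decreasing it. At any time, a counter is in one of four modes: unused, increased but never decreased, decreased but still positive, or emptied. The third mode is called falling. Modes only advance in this order, and they determine which counters are zero.

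Record the configuration of $M$ whenever its head arrives at a new cell, and include the modes in the state. Only counter values that fit the modes are allowed. The stages are the vectors of modes, numbered so that advancing a mode raises the number. A last stage consists of a rejecting sink with a zero-effect edge for each letter. It is entered when $M$ never leaves the current cell.

Given $q$ and $\sigma$, follow the moves of $M$ on the assumption that no falling counter reaches zero. If the head advances and no mode has changed, these moves define the edge, with $\eta$ their total effect. Falling counters never increase, so the assumption is correct exactly when they are positive in $c+\eta$. In all other cases a mode advances or the sink is entered.

For the first item, an $\NCM$ machine can read the relevant numbers in unary, store them, and check the asserted computation of $M$ by stay moves. Theorem~\ref{known} then gives definability. The sink is reached exactly when there is no such computation. \qed
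\end{proof}

This use of unary counter values is the same as in the right quotient construction of \cite{EIM}. From now on, runs and configurations refer to the automaton of Lemma~\ref{normal}. Two configurations are \emph{equivalent} if the same words are accepted from them.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Suppose that from some configuration the automaton follows a walk of edges. Then it also follows every walk with the same starting state and the same multiset of edges, and ends in the same configuration.
\item One can compute words $w_1,\ldots,w_r$ such that any two inequivalent configurations are distinguished by a word of $w_1^*\cdots w_r^*$.
\item Equivalence of configurations is definable.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item holds because the falling counters are positive throughout a walk if and only if they are positive at its end.

For the second, take a distinguishing word, and cut it at the fewer than $2s$ letters where either run jumps. On each remaining piece, the two runs form a walk in the product of the graph of edges with itself. Remove simple cycles from this walk for as long as this can be done without changing the set of visited vertices. What remains has length at most quadratic in the number of vertices. Now reinsert the removed cycles, placing equal ones next to each other. By the first item, the new word leads to the same two configurations. It lies in a computable finite union of bounded languages, and hence in some fixed $w_1^*\cdots w_r^*$.

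The third item follows from the second and Lemma~\ref{normal}(1). \qed
\end{proof}

\section{Runs of $\DCM$ Machines on Patterns}\label{sec:patterns}

A \emph{pattern} with $m\geq0$ \emph{blocks} is a family of words
\[
B(n)=u_1z_1^{n_1}\cdots u_mz_m^{n_m},\qquad n\in\N^m .
\]
The pattern formed by its first $i$ blocks is $B_i$. An \emph{identity} for $B$ is a statement $B(n+v)x\equiv B(n+v')y$, where $v,v'\in\N^m$ and $x,y\in\Sigma^*$ are fixed.

A property holds \emph{for large $n$} if there is a threshold $T$ such that it holds whenever all $n_i\geq T$. By Lemmas~\ref{normal} and~\ref{basic}, one can decide whether an identity holds for large $n$, and if so find a threshold. A property holds \emph{for steep $n$} if there is a $C$ such that it holds whenever
\[
n_m\geq C\quad\mbox{and}\quad n_i\geq Cn_{i+1}\mbox{ for }1\leq i<m .
\]
For steep $n$, an affine function has the sign of its first non-zero coefficient, where the constant term is listed last. A \emph{grid} is a set $n^0+p\N^m$ with $p\geq1$. Every grid contains arbitrarily steep points. It even contains boxes of any prescribed size made up of arbitrarily steep points.

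Choose $\mu\geq1$ with two properties. First, the formulas for acceptance and for equivalence of configurations use only congruences modulo $\mu$. Second, the configurations split into finitely many \emph{cells}, each given by a state, linear inequalities, and congruences modulo $\mu$, such that on a cell each letter acts as $(q,c)\mapsto(q',Ac+c')$ with $\mu A$ an integer matrix.

A \emph{loop} is a simple cycle of edges, with a chosen starting state, traversed $\mu^s$ times. There are finitely many loops. We use the same symbol for a loop and the word it reads, but two loops are equal only if they are the same sequence of edges.

The next definition and lemma are to be read together, by induction on the number of blocks.

\begin{definition}
The pattern without blocks is \emph{tame}. A \emph{site} of a tame pattern $B$ is a pair $(u,z)$ of a word and a loop with the following property. For steep $n$, the word $B(n)u$ leads to the starting state of $z$, and the value there of each counter that $z$ decreases is a non-constant affine function of $n$. For each site, the pattern $B(n)uz^{n_{m+1}}$ is tame.
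\end{definition}

\begin{lemma}\label{steep}
Let $B$ be tame and $x\in\Sigma^*$. For steep $n$, the run on $B(n)x$ reads each block along its loop, and it reads $x$ by a sequence of edges and jumps that does not depend on $n$. It ends in $(q,c(n))$, where the state $q$ and the affine map $c$ are computable. If $q$ is in stage $j$, the coefficients of $n_1,\ldots,n_m$ in $c$ are integers divisible by $\mu^{s-j+1}$.
\end{lemma}

\begin{proof}
The statement is clear for $m=0$ and $x=\lambda$. Assume it for $B$ and $x$. The residue of $c(n)$ modulo $\mu$ is constant, and each linear inequality in $c(n)$ has a fixed, computable truth value for steep $n$. So on a further letter the automaton either always takes the same edge, or always jumps from the same cell. An edge changes only the constant term of $c$. A jump multiplies the coefficients by $A$, which costs at most one factor $\mu$, and raises the stage.

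Now let $(u,z)$ be a site of $B$. A counter decreased by $z$ has a positive non-constant value $f(n)$ after $B(n)u$. The first non-zero coefficient of $f$ is therefore positive and belongs to some $n_i$ with $i\leq m$. Hence $f(n)$ exceeds any fixed multiple of $n_{m+1}$ for steep $(n,n_{m+1})$, and the automaton follows the loop $n_{m+1}$ times. The coefficients of $n_{m+1}$ are divisible by $\mu^s$. This is the statement for the new pattern and $x=\lambda$. \qed
\end{proof}

Substituting these affine maps into the formulas for equivalence and acceptance gives the following.

\begin{corollary}\label{dichotomy}
An identity for a tame pattern $B$ either holds for steep $n$ or is false for steep $n$, and one can decide which. The same is true of the statement $B(n)x\in L$.
\end{corollary}

\begin{lemma}\label{twins}
Let $B$ be tame. If $z_i=z_j$, then $B(n+e_j)\equiv B(n+e_i)$ for steep $n$. If $(u,z)$ is a site with $z=z_i$, then $B(n)uz\equiv B(n+e_i)u$ for steep $n$.
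\end{lemma}

\begin{proof}
Equal loops start in the same state, so the run makes no jump between them. Moving one copy of the loop from the later place to the earlier one rearranges a walk of edges, and Lemma~\ref{basic}(1) applies. \qed
\end{proof}

Suppose that each site $(u,z)$ of $B$ is assigned a positive integer $\tau(u,z)$, its \emph{quota}. Call a word $x$ \emph{ready} if there are a site $(u,z)$ and a word $y$ such that
\begin{equation}\label{ready}
|x|=|uz^{\tau(u,z)}y|\qquad\mbox{and}\qquad B(n)x\equiv B(n)uz^{\tau(u,z)}y
\end{equation}
for steep $n$.

\begin{lemma}\label{konig}
For every tame $B$ and every assignment of quotas, there is a $K$ such that all words of length $K$ are ready.
\end{lemma}

\begin{proof}
Extensions of ready words are ready. By K\H{o}nig's lemma, it suffices to show that every infinite word $\xi$ has a ready prefix.

Lemma~\ref{steep}, applied to the prefixes of $\xi$, gives an infinite sequence of edges and jumps. After the last jump, the set of counters whose values do not depend on $n$ is fixed. Each of these can be decreased only finitely often, since a falling counter never increases. So from some point on, only edges are taken, and they decrease only non-constant counters. Some simple cycle occurs infinitely often as a factor after that point. Let $u$ be the prefix of $\xi$ before one such occurrence, and let $z$ be the corresponding loop. Then $(u,z)$ is a site. Extend $u$ along $\xi$ until $\mu^s\tau(u,z)$ disjoint occurrences of the cycle have been read, and move them all to directly after $u$. By Lemma~\ref{basic}(1), this gives (\ref{ready}). \qed
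\end{proof}

\section{Converting a $\DCM$ to a $\DPDA$}\label{sec:convert}

We begin with the idea of the construction. The pushdown automaton maintains a word $B(n)x$ equivalent to the input read so far. It keeps $B$ and the short word $x$ in its finite control, and the exponents $n$ as tokens on the pushdown. When $x$ becomes long, copies of a loop are gathered as in (\ref{ready}). These copies are then added to an existing block, erased, cancelled against tokens, or made into a new block. Tokens of different blocks may be interleaved, so a cancellation must work with whichever tokens are on top. The next definition says which tokens those can be.

\begin{definition}
Block $i$ of a tame pattern with $m$ blocks is \emph{active} if each of the loops $z_{i+1},\ldots,z_m$ occurs among $z_1,\ldots,z_{i-1}$. In particular, block $m$ is active.
\end{definition}

The recursive procedure $\Build(B)$ takes a tame pattern and returns numbers $K(B)$ and $T(B)$. It makes certain \emph{checks}. If any check is not met, the whole computation stops and \emph{fails}.

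To \emph{classify} a site $(u,z)$ of $B$, the procedure uses the first of the following cases that applies.
\begin{description}
\item[Store.] There is an active block $i$ with $z_i=z$. Fix one, and check that $B(n)uz\equiv B(n+e_i)u$ for large $n$. The quota is $1$.

\item[Erase.] There are $t\geq0$ and $b\geq1$ with $B(n)uz^{t+b}\equiv B(n)uz^t$ for large $n$. Fix them. The quota is $t+b$.

\item[Cancel.] There are $v\in\N^m$, $t\geq0$, and $b\geq1$ with
\begin{equation}\label{somecancel}
B(n+v)uz^{t+b}\equiv B(n)uz^t\quad\mbox{for large }n .
\end{equation}
Check that for every active $i$ there are $a_i\geq1$ and $t_i,b_i\geq0$ with
\begin{equation}\label{eachcancel}
B(n+a_ie_i)uz^{t_i+b_i}\equiv B(n)uz^{t_i}\quad\mbox{for large }n ,
\end{equation}
and fix them. The quota is $1+\max_i(t_i+b_i)$. This case cannot occur for $m=0$, since the previous one would apply.

\item[Open.] Otherwise, call $\Build(B')$ for the pattern $B'=B(n)uz^{n_{m+1}}$. The quota is $T(B')$ plus the largest number $a_i$ fixed for a site of $B'$, or just $T(B')$ if none was fixed.
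\end{description}
The conditions and checks in these cases are decidable, as each quantified statement is a Presburger sentence.

For $K=1,2,\ldots$, the procedure classifies all sites with $|u|\leq K$, until all words of length $K$ are ready. This value is $K(B)$. For each word of length $K(B)$, it fixes one identity (\ref{ready}) and checks that it holds for large $n$. For each shorter word $x$, it checks that the truth value of $B(n)x\in L$ is the same for all large $n$. Finally, it takes $T(B)\geq1$ to be a common threshold for these statements and for all identities fixed for the sites of $B$. It also makes $T(B)\geq T(B')$ for each $B'$ that it has called.

The \emph{conversion} is the call of $\Build$ on the pattern without blocks.

\begin{example}
Consider $\{a^ib^jcd^i\mid i,j\geq0\}\cup\{a^ib^jed^j\mid i,j\geq0\}$. After $c$, the $d$'s cancel $a$'s, and the $b$'s can be discarded on their own, which (\ref{eachcancel}) allows. For $\{a^ib^jc^id^j\mid i,j\geq0\}$, the $c$'s again cancel $a$'s. But the $b$'s can neither be discarded nor be cancelled against $c$'s, so (\ref{eachcancel}) cannot be met.
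\end{example}

\begin{lemma}\label{terminates}
The conversion terminates, either successfully or by failing.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the number of loops, and let $B$ be a pattern on which $\Build$ is called. Call an index $j$ fresh if $z_j$ differs from $z_1,\ldots,z_{j-1}$. There are at most $\Lambda$ fresh indices, and the first index is fresh. Suppose that $i<j$, that $z_i=z_j$, and that none of $i,\ldots,j$ is fresh. Then block $i$ is active in $B_{j-1}$, so the site $(u_j,z_j)$ would have been classified as Store. Hence at most $\Lambda$ consecutive indices are not fresh, and the depth of the recursion is at most $\Lambda(\Lambda+1)$.

If the recursive calls made by $\Build(B)$ terminate, then so does $\Build(B)$. Otherwise it would assign a quota to every site without ever finding $K(B)$, contrary to Lemma~\ref{konig}. \qed
\end{proof}

\begin{proposition}\label{success}
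If the conversion succeeds, then a deterministic pushdown automaton for $L$ can be constructed.
\end{proposition}

\begin{proof}
The control holds one of the finitely many patterns $B$ on which $\Build$ was called, say with $m$ blocks, a vector $\rho\in\N^m$, and a buffer word $x$. Bounds on $\rho$ and $x$ are proved below. Above its bottom symbol, the pushdown has $m$ levels. Level $j$ consists of a separator followed by \emph{tokens}, each of which is an index active in $B_j$. Let $\tau_i$ be the quota of the site $(u_i,z_i)$ of $B_{i-1}$, and put
\[
n_i=\tau_i+\rho_i+(\mbox{number of tokens }i\mbox{ on the pushdown}).
\]
Then $n_i\geq T(B_i)\geq T(B)$ for every $i$. The invariant is that the input read so far is equivalent to $B(n)x$. Initially $m=0$ and $x=\lambda$.

If $|x|<K(B)$, then $B$ and $x$ determine whether $B(n)x\in L$. The state is final exactly when this holds, and the automaton reads a letter and appends it to $x$. All other states are non-final.

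If $|x|\geq K(B)$, the automaton reads nothing. It rewrites the first $K(B)$ letters of $x$ by the fixed identity (\ref{ready}), so that $x=uz^{\tau(u,z)}x'$. It then acts according to the class of $(u,z)$.
\begin{description}
\item[Store.] Remove $z$ from the buffer, and push the token $i$.

\item[Erase.] Remove $z^b$ from the buffer.

\item[Open.] Push a separator, replace $B$ by $B'$, and set $\rho_{m+1}=0$ and $x=x'$.

\item[Cancel.] While $\rho_i<a_i$ for all active $i$ and a token $j$ is on top, pop it and increase $\rho_j$ by one. If now $\rho_i\geq a_i$ for some active $i$, take the least such $i$, subtract $a_i$ from $\rho_i$, and remove $z^{b_i}$ from the buffer.

Otherwise a separator is on top, so $n_m=\tau_m+\rho_m$. In this case \emph{close} block $m$. That is, remove $z^{b_m}$ from the buffer, put $u_mz_m^{\tau_m+\rho_m-a_m}$ in front of the buffer, pop the separator, discard $\rho_m$, and replace $B$ by $B_{m-1}$.
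\end{description}

Each action preserves the invariant. For Open, the word $B(n)x$ does not change. For the others, it changes by an identity fixed for the site, applied with all exponents at least $T(B)$. When block $m$ is closed, this uses $\tau_m-a_m\geq T(B)$, which holds by the choice of quota.

Next, only finitely many actions occur between two input letters. Rewriting by (\ref{ready}) preserves both $|B(n)x|$ and $|x|$. Erase and Cancel decrease $|B(n)x|$. Store and Open preserve $|B(n)x|$ and decrease $|x|$.

It remains to bound the control. A popped token $j$ is active, so $\rho_j$ is increased only while $\rho_j<a_j$. Thus $\rho$ is bounded. For the buffer, call a block new if it was opened since the last letter was read, and old otherwise. Let
\[
\Phi=|x|+\sum_{j\ \mathrm{new}}|u_jz_j^{n_j}| .
\]
Just after a letter is read, $\Phi\leq K(B)$. No action increases $\Phi$ except closing an old block, and that adds a bounded amount because $\rho$ is bounded. At most $\Lambda(\Lambda+1)$ old blocks are closed before the next letter is read. So $|x|\leq\Phi$ has a computable bound. \qed
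\end{proof}

\section{Non-Membership in $\DPDA$ When the Conversion Fails}\label{sec:fail}

Suppose that the conversion fails. Before doing so, it has called $\Build$ on finitely many patterns $B$, begun to classify finitely many sites $(u,z)$, and tried values of $K$ up to some $\ell$. Let $P$ consist of all words $B(n)x$ with $|x|\leq\ell$ and all words $B(n)uz^t$, for these patterns and their examined sites. With the words $w_i$ of Lemma~\ref{basic}, put
\[
R=Pw_1^*\cdots w_r^* .
\]
This is a computable bounded regular language. We assume that $L\cap R\in\DPDA$, and show that no check can have failed.

Take new letters $\#,X_1,\ldots,X_r$. By closure under inverse homomorphism and intersection with regular languages, some deterministic pushdown automaton $D$ accepts
\[
\{x\#X_1^{t_1}\cdots X_r^{t_r}\mid x\in P,\ xw_1^{t_1}\cdots w_r^{t_r}\in L\}.
\]
We take $D$ in the usual normal form, obtained by collapsing sequences of $\lambda$-moves. It never pops its bottom symbol. Each pair of a state and a top symbol either has a single move, which is a $\lambda$-move that pops, or has exactly one move for each input letter. Acceptance is determined by the pair reached when the input and the $\lambda$-moves are exhausted. Let $d$ be the number of states, and let $D(x)$ be the configuration reached after $x$ and all following $\lambda$-moves. The pushdown is written with its top on the left.

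\begin{definition}
A family of words $F(n)$, $n\in\N^m$, is \emph{stacked} if there is a $p\geq1$ such that every residue class modulo $p$ contains a grid $n^0+p\N^m$ on which
\begin{equation}\label{form}
D(F(n^0+ph))=(q,\ \gamma_m\delta_m^{h_m}\cdots\gamma_1\delta_1^{h_1}\gamma_0)\qquad\mbox{for all }h\in\N^m .
\end{equation}
The state $q$ and the possibly empty words $\gamma_i,\delta_i$ depend only on the grid.
\end{definition}

The form (\ref{form}) persists on subgrids, so $p$ may be replaced by any multiple. The next lemma is a version, with several parameters, of the classical analysis of a pushdown automaton on periodic words (compare \cite{Stearns,Valiant}).

\begin{lemma}\label{extend}
Let $F$ be stacked.
\begin{enumerate}
\item For every word $x$, the family $F(n)x$ is stacked.
\item Let $z\neq\lambda$, and suppose that $F(n)z^t$, as a family in $(n,t)$, is not stacked. Then there are a grid $G$, an index $j$, and numbers $t\geq0$ and $a,b\geq1$ such that
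\[
D(F(n+ae_j)z^{t+b})=D(F(n)z^t)\qquad\mbox{for all }n\in G ,
\]
and on $G$ this configuration does not depend on $n_{j+1},\ldots,n_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a grid with (\ref{form}), and fix the residues of all $h_i$ modulo $d!$. We claim that after any fixed further input, for large $h$, the configuration is either constant or of the form
\begin{equation}\label{later}
(q',\ \gamma\,\delta_j^{h_j-g}\,\gamma_{j-1}\delta_{j-1}^{h_{j-1}}\cdots\gamma_1\delta_1^{h_1}\gamma_0),
\end{equation}
where $\delta_j\neq\lambda$, and $q',\gamma,j,g$ do not depend on $h$.

A move on a letter preserves this form, after transferring one copy of $\delta_j$ to $\gamma$ if needed. If the following $\lambda$-moves remove $d$ whole copies of some $\delta_i$, then a state repeats between copies. They therefore remove all remaining copies, and end in a state determined by $h_i$ modulo $d!$. This proves the claim, and with it the first item.

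For the second item, append copies of $z$. The index $j$ in (\ref{later}) can only decrease. So after some $z^{t_0}$, either the configuration is constant or $j$ no longer changes. In the latter case, consider the run on $z^\omega$ from state $q'$ and the infinite pushdown $\gamma\delta_j^\omega$. It has no infinite sequence of $\lambda$-moves, and each finite part of it agrees with the actual run when $h$ is large.

Suppose that this run removes infinitely many copies of $\delta_j$. Among the moments at which one more copy has just been removed, choose two that agree in the state, the position within $z$, and the number of removed copies modulo $d!$. Between them, $a'\geq1$ copies are removed and $b|z|$ letters are read, with $b\geq1$. Put $a=pa'$, and take $t$ so that the first moment occurs before $F(n)z^t$ is finished. The run on $F(n+ae_j)z^{t+b}$ at the second moment and the run on $F(n)z^t$ at the first moment have the same configuration and the same remaining input. Together with (\ref{later}), this gives the conclusion on a subgrid.

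Otherwise the run inspects only a fixed top part of the pushdown, as it also does when the configuration is constant. It is then the same for all $n$ in a subgrid. There are infinitely many moments at which the pushdown is no higher than at any later moment. Two of them agree in the state, the top symbol, and the position within $z$. The moves between them repeat forever, and each repetition inserts the same word just below the top. So (\ref{form}) holds with $t$ as an additional parameter, on each residue class of large $t$. If this happened for every grid and every choice of residues, then $F(n)z^t$ would be stacked. \qed
\end{proof}

Next we attach matrices of power series to pushdown words, as is customary in work on $\DPDA$ equivalence \cite{Senizergues}. Consider only inputs over $X_1,\ldots,X_r$, and identify each with its commutative monomial. For a pushdown word $\gamma$, define a matrix $A(\gamma)$ over $\mathbb{Q}[[X_1,\ldots,X_r]]$, indexed by the states and one further index $*$.
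\begin{itemize}
\item The $(q,q')$ entry sums the inputs on which $D$, from state $q$, removes $\gamma$ and enters $q'$ with the removing move.
\item The $(q,*)$ entry sums the inputs accepted from $q$ before $\gamma$ is removed.
\item Row $*$ is that of the identity matrix.
\end{itemize}
By determinism, $A(\gamma\gamma')=A(\gamma)A(\gamma')$.

If $D(x\#)=(q,\gamma)$, let $S(x)$ be the $(q,*)$ entry of $A(\gamma)$. It sums the words accepted after $x\#$. These lie in $X_1^*\cdots X_r^*$, so their monomials are distinct. By Lemma~\ref{basic}(2),
\begin{equation}\label{series}
x\equiv y\iff S(x)=S(y)\qquad\mbox{for all }x,y\in P .
\end{equation}
In particular, words of $P$ that lead $D$ to the same configuration are equivalent.

The following lemma takes us from steep exponents to all large exponents.

\begin{lemma}\label{transfer}
Let $B$ be tame and stacked. If an identity for $B$ between words of $P$ holds for steep $n$, or holds on some grid, then it holds for large $n$. Also, if the words $B(n)x$ are in $P$, then the truth value of $B(n)x\in L$ is the same for all large $n$.
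\end{lemma}

\begin{proof}
A grid contains arbitrarily steep points, so by Corollary~\ref{dichotomy} we may assume that the identity $B(n+v)x\equiv B(n+v')y$ holds for steep $n$. By Lemma~\ref{extend}(1), the families $B(n+v)x\#$ and $B(n+v')y\#$ are stacked. Take common grids for them, one in each residue class. On one such grid $n=n^0+ph$, let
\[
E(h)=S(B(n+v)x)-S(B(n+v')y).
\]

Fix all coordinates of $h$ except $h_i$. By (\ref{form}), $E(h)=\alpha C^{h_i}\beta$ for a row $\alpha$, a column $\beta$, and a block diagonal matrix $C$ of size $N=2d+2$. Apply the Cayley--Hamilton theorem over the field of fractions of the power series ring, and divide the characteristic polynomial by the largest possible power of its variable. For $h_i\geq N$, this gives a linear recurrence of order at most $N$ that can be run both forwards and backwards. So $N$ consecutive zeros in this range force all terms in this range to be zero.

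By (\ref{series}), $E$ vanishes on a box of side $N$ placed at a sufficiently steep point. Extending one coordinate at a time, $E$ vanishes whenever all $h_i\geq N$. There are finitely many grids, so the identity holds for large $n$.

For membership, $B(n)x\in L$ exactly when $D$ accepts $B(n)x\#$. By (\ref{form}), the state and top symbol after this word are constant on the large points of each grid. Each grid has arbitrarily steep points, so Corollary~\ref{dichotomy} shows that all grids give the same answer. \qed
\end{proof}

The second property of stacked families is that blocks which can be lengthened together without effect can also be lengthened separately.

\begin{lemma}\label{positive}
Let $F$ be a stacked family of words in $P$. Suppose that $F(n+v)\equiv F(n)$ for large $n$, where $v\in\N^m$ and $v_j>0$. Then there is a $b\geq1$ such that $F(n+be_j)\equiv F(n)$ for large $n$.
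\end{lemma}

\begin{proof}
First, for any pushdown word $\delta$, each monomial has coefficient zero in
\begin{equation}\label{limit}
A(\delta)^{h+d!}-A(\delta)^h
\end{equation}
once $h$ is large. This is trivial for $\delta=\lambda$. Otherwise, run $D$ on a fixed finite input with pushdown $\delta^\omega$. Either it stops at a finite depth, or it eventually pops forever without reading. In the second case, its states between copies of $\delta$ are ultimately periodic, with period at most $d$. In both cases the input contributes nothing to (\ref{limit}) for large $h$, and each monomial comes from finitely many inputs.

Let $p$ be a modulus with which $F(n)\#$ is stacked, and put $b=p\cdot d!$. Fix a large $n$. For every $g\geq0$, the hypothesis and (\ref{series}) give
\[
S(F(n+be_j))-S(F(n))=S(F(n+gpv+be_j))-S(F(n+gpv)).
\]
By (\ref{form}), the right side is an entry of a product of matrices of power series. One factor is (\ref{limit}) for $\delta=\delta_j$, with $h$ tending to infinity as $g$ does. So each coefficient of the right side is zero for large $g$. The left side does not depend on $g$, and is therefore zero. \qed
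\end{proof}

\begin{proposition}\label{failure}
If the conversion fails, then $L\cap R\notin\DPDA$.
\end{proposition}

\begin{proof}
Assume otherwise, and let $D$ be as above. All words compared below lie in $P$.

We first show that every pattern on which $\Build$ is called is stacked. This is trivial for the pattern without blocks. Let $B$ be stacked, and let $(u,z)$ be classified as Open. If $B(n)uz^t$ were not stacked, Lemma~\ref{extend} would give $B(n+ae_j)uz^{t+b}\equiv B(n)uz^t$ on a grid, with $b\geq1$. By Lemma~\ref{transfer} this would hold for large $n$. Then (\ref{somecancel}) would hold, and the site would not be Open.

It now follows from Lemmas~\ref{twins} and~\ref{transfer} that the Store checks, the checks of (\ref{ready}), and the membership checks are all met. It remains to consider a Cancel site $(u,z)$ of some $B$ and an active block $i$, and to establish (\ref{eachcancel}).

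The idea is to bring block $i$ to the top of the pushdown of $D$. For each $j>i$, choose $j'<i$ with $z_{j'}=z_j$. By Lemmas~\ref{twins} and~\ref{transfer}, $B(n+e_j)\equiv B(n+e_{j'})$ for large $n$. Let $f$ be a threshold for these identities and for (\ref{somecancel}), and put
\[
F(n_1,\ldots,n_i)=B(n_1,\ldots,n_i,f,\ldots,f)\,u .
\]
This is $B_i$ followed by a fixed word, so it is stacked. For $n\in\N^m$ with all coordinates at least $f$, form $n^\circ\in\N^i$ from $(n_1,\ldots,n_i)$ by adding $n_j-f$ to coordinate $j'$, for each $j>i$. Moving one loop at a time gives
\begin{equation}\label{moved}
B(n)u\equiv F(n^\circ).
\end{equation}
In the same way, move the coordinates $j>i$ of the vector $v$ in (\ref{somecancel}) to the coordinates $j'$. This gives $\bar v\in\N^i$ such that $F(\bar n+\bar v)z^{t+b}\equiv F(\bar n)z^t$ for large $\bar n\in\N^i$. Appending copies of $z$, this also holds for all larger $t$.

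Suppose that $F(\bar n)z^t$ were stacked. Apply Lemma~\ref{positive} to the vector $(\bar v,b)$ and its last coordinate. It yields $t'$ and $b'\geq1$ with $F(\bar n)z^{t'+b'}\equiv F(\bar n)z^{t'}$ for large $\bar n$. By (\ref{moved}), the site would then have been classified as Erase.

So Lemma~\ref{extend}(2) applies, with some index $j\leq i$. If $j=i$, use its equality of configurations. If $j<i$, use the independence of the configuration from coordinate $i$ on the grid. In both cases there are $a_i\geq1$ and $t_i,b_i\geq0$ such that
\[
F(\bar n+a_ie_i)z^{t_i+b_i}\equiv F(\bar n)z^{t_i}
\]
for all $\bar n$ in a grid $G$. The set of $n$ with $n^\circ\in G$ contains a grid, and $(n+a_ie_i)^\circ=n^\circ+a_ie_i$. By (\ref{moved}), the identity in (\ref{eachcancel}) holds on that grid. By Lemma~\ref{transfer}, it holds for large $n$.

Thus every check is met, contradicting the failure of the conversion. \qed
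\end{proof}

Since $\DPDA$ is closed under intersection with regular languages, failure implies $L\notin\DPDA$. Theorem~\ref{main} therefore follows from Lemma~\ref{terminates} and Propositions~\ref{success} and~\ref{failure}. It includes the following characterisation.

\begin{corollary}
A $\DCM$ language is in $\DPDA$ if and only if its intersection with every bounded regular language is in $\DPDA$.
\end{corollary}

\section{Bounded Languages and Deletion Operations}\label{sec:apps}

We first return to the question of Ginsburg and Spanier.

\begin{corollary}
Membership in $\DPDA$ is decidable for each of the following:
\begin{enumerate}
\item the language $\{a_1^{n_1}\cdots a_m^{n_m}\mid n\in S\}$, given a semilinear set $S$;
\item a bounded language, given by a context-free grammar or by an $\NPCM$ machine;
\item the commutative closure of a given $\NPCM$ language.
\end{enumerate}
\end{corollary}

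\begin{proof}
A $\DCM$ machine can test whether the Parikh vector of its input lies in a given semilinear set. It does so by counting both sides of each inequality of a quantifier-free formula, keeping residues in its state, and comparing the counts at the end-marker. With Theorem~\ref{known}, this shows that all three kinds of language are effectively in $\DCM$. Now apply Theorem~\ref{main}. \qed
\end{proof}

Let $L_1,L_2\in\NPCM$. The constructions of \cite{EIM} produce a $\DCM$ machine for $LL_2^{-1}$ when $L\in\DCM$, and for $(L_1^{-1}L)L_2^{-1}$ when $L\in\DCM(1,1)$. Combining them with Theorem~\ref{main} gives the following.

\begin{corollary}\label{deletion}
Given $L\in\DCM$ and $L_2\in\NPCM$, membership in $\DPDA$ is decidable for $LL_2^{-1}$ and $\pref(L)$. Given $L\in\DCM(1,1)$ and $L_1,L_2\in\NPCM$, it is decidable for $(L_1^{-1}L)L_2^{-1}$, $\suff(L)$, and $\infx(L)$.
\end{corollary}

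It is also shown in \cite{EIM} that the suffixes of a $\DCM(1,3)$ language need not form a $\DCM$ language. Their example uses a prefix that points to an error in a computation. The same device shows that decidability is lost at this point as well.

\begin{proposition}
It is undecidable, given $L\in\DCM(1,3)$, whether $\suff(L)\in\DPDA$.
\end{proposition}

\begin{proof}
It is undecidable whether a deterministic two-counter machine halts from zero counters \cite{Minsky}. Encode its configuration $(q,x,y)$ as $q1^{2^x3^y}$. A step multiplies the number of $1$'s by $1$, $2$, $3$, $1/2$, or $1/3$. The factor and the next state are determined by $q$ and by that number modulo $6$. Let $V$ contain the concatenated encoding of the halting computation if there is one, and let $V$ be empty otherwise. Put $H=V\{d^ne^nf^n\mid n\geq0\}$, over an alphabet $\Delta$ that does not contain $a,b,c$.

A word $w\in\Delta^*$ has error $0$ if it is not of the form $I_1\cdots I_ry$, where each $I_j$ is a state followed by $1$'s, $I_1$ is initial, $I_r$ is halting, and $y\in d^*e^*f^*$. A word of this form has error $1$ if its numbers of $d$'s and $e$'s differ, and error $2$ if its numbers of $e$'s and $f$'s differ. It has error $j+2$, for $1\leq j<r$, if $I_{j+1}$ is not the successor of $I_j$. Thus $w\notin H$ exactly when $w$ has some error. Let
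\[
L=\{a^icgbw\mid i\geq0,\ g\in\{a,c\}^*,\ w\mbox{ has error }i\}.
\]
One counter can store $i$, count down to the indicated place, and then make one comparison. So $L\in\DCM(1,3)$.

Every word over $\Delta$ is a suffix of a word with error $0$. Hence
\[
\suff(L)=\Delta^*\cup\{a,c\}^*b(\Delta^*\setminus H).
\]
If the machine does not halt, this language is regular. If it halts, then the complement of this language meets $b\Delta^*$ in $bH$, which is not context-free. In that case $\suff(L)\notin\DPDA$. \qed
\end{proof}

These suffix languages are effectively in $\NCM$, so Theorem~\ref{main} does not extend to nondeterministic machines.

\section{Conclusions}

We have shown that deterministic context-freeness is decidable for $\DCM$ languages, and that it is determined by their intersections with bounded regular languages. For bounded semilinear languages, it is thus decidable whether a deterministic pushdown automaton exists, whereas the same question for nondeterministic pushdown automata is at least as hard as Hilbert's tenth problem over $\mathbb{Q}$. For suffix languages, the question is decidable with one counter and one reversal, and undecidable with three reversals.

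Several questions are left open. We have given no bound on the running time of the conversion or on the size of the automaton it produces. We also do not know whether Theorem~\ref{main} extends to deterministic pushdown automata with reversal-bounded counters. Our procedure relies on deciding equivalence of configurations, and we know of no equivalence algorithm for that model.

\end{document}
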